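# On the logarithmic law of the enstrophy inertial range

Claude

*Autonomous unpublished manuscript*

The enstrophy inertial range of two-dimensional turbulence is analysed within the eddy-damped quasinormal Markovian closure, with every wavenumber triad retained. Kraichnan's logarithmically corrected $k^{-3}$ law is proved to hold pointwise for each steady inviscid cascade that satisfies two weak growth conditions. Such cascades are shown to exist. A new correction is found: the logarithm is accompanied by a term $\sigma\ln\ln k$, which eventually outweighs the constant offset introduced by Bowman. The coefficient $\sigma\approx0.568$ is obtained in closed form. It depends neither on the forcing nor on the adjustable constant of the closure.

## 1. Introduction

When a two-dimensional fluid is stirred at large scales, enstrophy is expected to pass to high wavenumbers at a constant rate $\Pi$, through a range in which neither forcing nor dissipation acts. Kraichnan (1971) argued that the energy spectrum there has the form

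$$E(k)=C_Z\,\Pi^{2/3}k^{-3}\chi^{-1/3}(k),\tag{1.1}$$

with $\chi=\ln(k/k_1)$. Bowman (1996) refined this to $\chi=\ln(k/k_1)+\chi_1$, where the constant $\chi_1$ is set by the large scales. He obtained this expression by integrating the Ellison–Kraichnan flux hypothesis

$$\Pi\propto Z^{1/2}(k)\,k^3E(k),\qquad Z(k)\doteq\int_0^kq^2E(q)\,dq,\tag{1.2}$$

and compared it with numerical solutions of a test-field closure. (The symbol $\doteq$ marks a definition.)

The logarithm is also supported by formal expansions of closures in elongated triads (Kraichnan 1975; Basdevant *et al.* 1978; see also Iwayama & Watanabe 2016) and by the Lagrangian theory of Falkovich & Lebedev (1994). The rigorous results of Eyink (2001) show that an inviscid enstrophy flux requires infinite enstrophy, but leave the power of the logarithm open. Equation (1.2) is still used to interpret simulations (Valadão *et al.* 2024). For wave kinetic equations, Zhu *et al.* (2026) have recently derived logarithmic spectra by an order-by-order expansion about an assumed form. We know of no proof that (1.1) follows from the full equations of a triad closure, and of no calculation of the error in (1.2).

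That error matters. Its natural size is $k^3E/Z\sim1/\ln k$, which is not integrable with respect to $\ln k$. Its accumulated effect can therefore exceed that of $\chi_1$.

We settle both questions for the eddy-damped quasinormal Markovian [EDQNM] closure (Orszag 1970; Leith 1971), with the usual damping rate $\lambda Z^{1/2}(k)$ of Pouquet *et al.* (1975). Assuming no scaling form, we prove that (1.1) holds as $k\to\infty$, with

$$\chi(k)=\ln\frac{k}{k_1}+\sigma\ln\ln\frac{k}{k_1}+\chi_1+O\!\left(\Big[\ln\frac k{k_1}\Big]^{-1/11}\right)\tag{1.3}$$

for some constant $\chi_1$. Writing $\ell\doteq\ln(3/2)$, the other constants are

$$C_Z=\left(\frac23\right)^{1/3}\left(\frac{\lambda}{1-2\ell}\right)^{2/3},\qquad \sigma=\frac{12\ell-1}{36(1-2\ell)}\approx0.568.\tag{1.4}$$

The law is derived in §2, and solutions to which it applies are constructed in §3.

## 2. Inertial-range scalings

### 2.1. *The closure*

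Let $W_k\doteq kE(k)/\pi$ and $\mu_k\doteq Z^{1/2}(k)$. For a triad $\mathbf k+\mathbf p+\mathbf q=0$, let $S\doteq|\mathbf p\times\mathbf q|$ and $M_k\doteq S(q^{-2}-p^{-2})$, with $M_p$ and $M_q$ defined cyclically. The EDQNM equation with injection $F$ and linear damping $\nu_k$ is $\partial E/\partial t+2\nu_kE=T+F$, where

$$T(k)=\frac\pi k\int\theta_{kpq}M_k\,(M_kW_pW_q+M_pW_qW_k+M_qW_kW_p)\,d\mathbf q,\tag{2.1}$$

$$\theta_{kpq}^{-1}=\lambda(\mu_k+\mu_p+\mu_q).\tag{2.2}$$

We call a bounded measurable $E\geqslant0$ a *steady cascade* if its support is unbounded and if, for all large $k$, it is continuous and satisfies $T(k)=0$. With $z\doteq k^3E$, our growth conditions are

$$Z(k)=o(k^{2/3}),\qquad\limsup_{k\to\infty}\,z/Z<2.\tag{2.3}$$

Both hold if, for example, $k^nE$ is eventually non-increasing for some $n>7/3$. We will prove the following statements.

(I) *Every steady cascade satisfying* (2.3) *carries no energy flux, carries a positive enstrophy flux $\Pi$, and obeys* (1.1), (1.3) *and* (1.4).

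(II) *For every $\Pi>0$ there is such a cascade that solves $T+F=2\nu_kE$ for all $k>0$, for some bounded non-negative $F$ and $\nu_k$ that vanish at high wavenumbers.*

Since $T\propto1/\lambda$, we set $\lambda=1$ and replace $\Pi$ by $\lambda\Pi$ at the end. We write $s\doteq\ln k$, so that $dZ=z\,ds$. The letters $c$ and $C$ denote positive constants, which in §2 may depend on $E$, and $f\asymp g$ means $cg\leqslant f\leqslant Cg$.

By (2.3), we may choose $m\in(0,1)$ and the unit of wavenumber so that $Z>0$, $z\leqslant2mZ$ and $T=0$ for $k\geqslant\frac12$. In particular,

$$0<Z(1)\leqslant4Z(\tfrac12).\tag{2.4}$$

For use in §3, define $\tilde\mu_k\doteq\mu_k$ for $k\leqslant1$ and $\tilde\mu_k\doteq\min_{1\leqslant r\leqslant k}\mu_r(k/r)^m$ for $k\geqslant1$. This function is non-decreasing and at most $\mu_k$, and $\tilde\mu_k/k^m$ is non-increasing for $k\geqslant1$. Ordering the legs of a triad by length, we replace (2.2) by

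$$\theta^{-1}=\mu_{\min}+\tilde\mu_{\rm mid}+\tilde\mu_{\max},\tag{2.5}$$

and put $\theta=0$ if all three legs are shorter than $1$. In the setting of (I) one has $\tilde\mu=\mu$, so $T$ is unchanged for $k\geqslant1$.

Symmetry in $p$ and $q$ gives $T=\pi G/k-\Lambda E$, where

$$G\doteq2\int_{q<p}\theta M_k^2W_pW_q\,d\mathbf q,\qquad\Lambda\doteq-2\int\theta M_kM_pW_q\,d\mathbf q.\tag{2.6}$$

Since $S\leqslant k\min(p,q)$ and $|p-q|\leqslant k$,

$$|M_k|\leqslant\frac{2k^2}{pq},\qquad|M_kM_p|\leqslant\frac{4k(k+q)}{q^2}.\tag{2.7}$$

Both integrals therefore converge absolutely when $E$ is bounded and $\int^\infty dZ/q<\infty$, as is ensured by (2.3).

### 2.2. *Energy and enstrophy transfer*

Multiply (2.1) by a test function $\phi(k^2)$, integrate, and relabel the legs so that each term contains $W_pW_q$. The result is $\int\phi\,T\,dk=Q[\phi]$, where

$$Q[\phi]\doteq2\iint_{q<p}\frac{(1-y)^2}{q^2}\,\langle\theta\,\Delta\phi\rangle\,dZ(q)\,dZ(p).\tag{2.8}$$

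Here $y\doteq q^2/p^2$, and $\Delta\phi$ is $\phi(k^2)$ minus the value at $k^2$ of the linear interpolant of $\phi$ through $q^2$ and $p^2$. The brackets denote an average over the angle $\alpha$ between $\mathbf p$ and $\mathbf q$:

$$\langle f\rangle\doteq\frac2\pi\int_0^\pi f\,\frac{\sin^2\alpha}{x}\,d\alpha,\qquad x\doteq\frac{k^2}{p^2}=1+2y^{1/2}\cos\alpha+y.$$

(The resulting distribution of $x$ is the Marchenko–Pastur law.) The Fourier series of $1/x$ and $\ln x$ give

$$\langle1\rangle=\langle x\rangle=1,\qquad\langle(x-1)^2\rangle=y,\qquad\langle x\ln x\rangle=y/2.\tag{2.9}$$

Also $\langle|\ln x|^n\rangle\leqslant C_ny^{n/2}$. This is immediate for $y\leqslant\frac14$ and otherwise follows from $x\geqslant\sin^2\alpha$.

Taylor's formula gives $\Delta\phi=B+(k^2-p^2)D$, with

$$B\doteq\int_{p^2}^{k^2}(k^2-t)\phi''(t)\,dt,\qquad D\doteq\int_{q^2}^{p^2}\frac{t-q^2}{p^2-q^2}\,\phi''(t)\,dt.$$

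Let $\theta_0\doteq\theta_{ppq}$. Since $\langle x-1\rangle=0$,

$$\langle\theta\Delta\phi\rangle=\langle\theta B\rangle+p^2D\,\langle(\theta-\theta_0)(x-1)\rangle.\tag{2.10}$$

For $p\geqslant2$, the monotonicity of $\mu_k/k$ on $k\geqslant1$ implies $|\theta-\theta_0|\leqslant C|x-1|/\mu_p$.

Given a bounded function $w(s)$ with compact support in $s\geqslant0$, define $\phi$ by $\phi''(k^2)=w/(2k^2)$ and $\phi=0$ for $k\leqslant1$. Suppose that $|w|\leqslant1$ and that $w$ is supported in $L/2\leqslant k\leqslant2L$, with $L\geqslant8$. Only $p\geqslant L/4$ then contributes to (2.8), and

$$|p^2D|\leqslant CL^2,\qquad|B|\leqslant CL^2(x-1)^2.$$

For $p>4L$, the last bound holds because $|B|\leqslant CL^2$ and $B=0$ unless $x<\frac14$. Hence, by (2.3),

$$|Q[\phi]|\leqslant CL^2\int_{L/4}^\infty\frac{\mu_p}{p^2}\,dZ(p)=o(L).\tag{2.11}$$

For large $k$, $\phi=k^2\int w\,ds-\int e^{2s}w\,ds$. If both integrals vanish, then $\phi$ has compact support and $Q[\phi]=\int\phi T\,dk=0$. By linearity there are constants $\Pi$ and $\Pi_E$ such that

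$$Q[\phi]=\Pi\int w\,ds-\Pi_E\int e^{2s}w\,ds.$$

These are the enstrophy and energy fluxes, as one sees by taking $\phi$ equal to $k^2$ or to $1$ at high wavenumbers. Equation (2.11) forces $\Pi_E=0$, so that

$$Q[\phi]=\Pi\int w\,ds.\tag{2.12}$$

### 2.3. *The enstrophy per octave*

Convex test functions give one-signed transfer in wave kinetic equations (Escobedo & Velázquez 2015; Staffilani & Tran 2024). Here the variation of $\theta$ makes the last term of (2.10) negative, so a special choice is needed. Take $\phi_K\doteq(k-K)_+^2$, with $K\geqslant1$. Using only (2.4) and (2.5), we will show that

$$Q[\phi_K]\geqslant cK\int_K^\infty\frac{\mu_{p/2}}{p}\,dZ(p),\tag{2.13}$$

where $c$ depends only on $m$. The inequality will in fact hold between the integrands at each $p$.

For $p\leqslant K$ we have $\Delta\phi_K\geqslant0$. For $p>K$, write $\langle\theta\Delta\phi_K\rangle=\langle Y\rangle$, where $Y\doteq\theta\Delta\phi_K-\theta_0(k^2-p^2)D$. If $k\leqslant q$, both terms of $Y$ are non-negative by convexity. If $k>q$, then $\theta_0\leqslant1/(2\tilde\mu_p)$ gives

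$$Y\geqslant\theta(B-B_1),\qquad B_1\doteq\tfrac12\left(\tilde\mu_k/\tilde\mu_p-1\right)(k^2-p^2)D.$$

When $q<k<K$, one finds $B=(1-K/p)(Kp-k^2)$ and $D\leqslant(1-K/p)K/p$. Thus $B_1\leqslant(1-K/p)K(p-k)\leqslant B$.

When $k\geqslant K$,

$$B=\frac Kp(k-p)^2,\qquad D\leqslant\frac{K(p-q)}{p(p+q)}.$$

Moreover $|\tilde\mu_k/\tilde\mu_p-1|$ is at most $|k-p|/p$, and at most $m(k-p)/p$ if $k>p$. Since $k+p\leqslant2(p+q)$, we obtain $B_1\leqslant B$, and $B_1\leqslant mB$ if $k>p$.

Thus $Y\geqslant0$ in all cases. For $\alpha\leqslant\pi/3$ we have $k-p\geqslant q/2$, so that $Y\geqslant(1-m)\theta Kq^2/(4p)$. If also $q\leqslant p/2$, then (2.4) gives $\theta^{-1}\leqslant\mu_{p/2}+3\tilde\mu_p\leqslant13\mu_{p/2}$. Integration over these $\alpha$ and $q$ proves (2.13).

Return now to the setting of (I), and apply (2.12) with $w=K/k$ on $K<k<L$ and $w=0$ elsewhere. For $p\leqslant L/2$, the integrand of $Q$ is that of $Q[\phi_K]$. For $p>L/2$ we have $B\geqslant0$ and $0\leqslant p^2D\leqslant KL$. By (2.10), this region contributes at least $-CKL\int_{L/2}^\infty\mu_pp^{-2}dZ$, which tends to zero as $L\to\infty$. Since $\mu_p\leqslant2\mu_{p/2}$, we conclude that

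$$\Pi\geqslant cK\int_K^\infty p^{-1}\,dZ^{3/2}(p).$$

Hence $\Pi>0$, and $Z^{3/2}$ increases by at most $C\Pi$ per octave. Conversely, (2.11) and (2.12) give $\Pi\leqslant CL^2\int_{L/4}^\infty p^{-2}dZ^{3/2}$. Integrating this over $\ln L$ up to $s$ yields $\Pi s\leqslant CZ^{3/2}(k)+C\Pi$. Therefore, for large $k$,

$$Z(k)\asymp s^{2/3},\qquad Z(2k)-Z(k)\leqslant Cs^{-1/3}.\tag{2.14}$$

### 2.4. *Smoothness of the spectrum*

To pass from octaves to individual wavenumbers, we must exclude rapid oscillations of $z$. In this subsection we assume only that $E$ is bounded, that $Z(1)>0$, that $T=0$ for $k>1$, and that $Z(2k)-Z(k)$ is bounded. Then $Z(K)/Z(r)\leqslant C[1+\ln(K/r)]$ for $1\leqslant r\leqslant K$. Consequently $\tilde\mu\asymp\mu$, and $\theta\asymp1/\mu_{\max}$ on the triads that occur below.

For large $K$, define

$$z^*\doteq\sup_{p\geqslant K/4}(K/p)^5z(p),\qquad J\doteq\int_0^\infty\min(q/K,K/q)\,dZ(q).$$

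Note that $z^*<\infty$ and $J\leqslant C$. Let $\zeta\geqslant0$ be a constant, with $\zeta=0$ unless $\tilde\mu=\mu$, and put

$$A\doteq K^{-2}\Big[\sup_{|k-K|\leqslant K/2}|z-\zeta|+\frac{z^*(J+\zeta)}{Z(K)}\Big].$$

We claim that, with $C$ independent of $K$, $h$ and $\zeta$,

$$|z(k)-z(K)|\leqslant Ch^{1/5}K^2A\qquad\left(|k-K|\leqslant hK,\ \ K^{-1/2}\leqslant h\leqslant\tfrac1{32}\right).\tag{2.15}$$

The proof adapts the Caccioppoli and Campanato estimates of elliptic theory; for their nonlocal use see Di Castro *et al.* (2016).

Let $|k-K|\leqslant3K/8$. By (2.6), the steady equation is

$$\int\theta W_q\left[\mathbf 1_{q<p}M_k^2W_p+M_kM_pW_k\right]d\mathbf q=0.$$

For $q>K/16$ we have $p\leqslant23q$, and $q<p$ implies $p\geqslant k/2$. By (2.7), the bracket is then $O(z^*/Kq)$. For $q\leqslant K/16$ it equals

$$\frac{S^2}{q^4}\Big(1-\frac{q^2}{p^2}\Big)\Big[\Big(1-\frac{q^2}{p^2}\Big)W_p-\Big(1-\frac{q^2}{k^2}\Big)W_k\Big],$$

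where $q^2/p^2=q^2/k^2+O(q^3/K^3)$. Set $j\doteq\theta S^2W_q/q^4$ for $q\leqslant K/16$ and $j\doteq0$ otherwise. Then

$$\int j\,(1-q^2/k^2)^2(W_p-W_k)\,d\mathbf q=O\big(z^*J/\mu_KK^2\big).\tag{2.16}$$

If $\beta$ is the angle between $\mathbf k$ and $\mathbf q$, then

$$j\,d\mathbf q\asymp\mu_K^{-1}K^2E(q)\,dq\,\sin^2\beta\,d\beta.\tag{2.17}$$

In terms of $\tau\doteq p-k$, the measure $\sin^2\beta\,d\beta$ has density proportional to $p|\sin\beta|/(kq)$. This is at most $C/q$ on $|\tau|\leqslant q$ and at least $c/q$ on $|\tau|\leqslant q/2$.

The first identity in (2.9) shows that $\int\sin^2\beta\,(p^{-2}-k^{-2})\,d\beta=0$. When $\tilde\mu=\mu$, we also have $|\theta-\theta_{kkq}|\leqslant Cz^*q/(K\mu_K^3)$. The left side of (2.16), evaluated for $W_k=k^{-2}$ with $j$ fixed, is therefore $O(z^*/\mu_KK^2)$. Furthermore $\int jq^2d\mathbf q\leqslant C\mu_KK^2$. It follows that $V\doteq(z-\zeta)/k^2$ satisfies

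$$|\mathcal LV(k)|\leqslant C\mu_KA,\qquad\mathcal LV(k)\doteq\int j\,(V_p-V_k)\,d\mathbf q,\tag{2.18}$$

while $|V|\leqslant4A$ on $|k-K|\leqslant K/2$.

Let $\rho(k)$ be a cutoff, equal to $1$ for $|k-K|\leqslant K/4$ and to $0$ for $|k-K|\geqslant3K/8$, with $|\rho'|\leqslant C/K$. Put $g\doteq\rho V$. The kernel $j$ is symmetric in $\mathbf k$ and $\mathbf k+\mathbf q$, so that

$$\iint j(g_p-g_k)^2d\mathbf q\,d\mathbf k=-2\int\rho^2V\mathcal LV\,d\mathbf k+\iint jV_pV_k(\rho_p-\rho_k)^2d\mathbf q\,d\mathbf k\leqslant C\mu_KK^2A^2.$$

Let $\hat g$ be the one-dimensional Fourier transform of $g$. By (2.17) and Plancherel's theorem,

$$\int_0^{K/16}E(q)\int\min(1,q^2\xi^2)\,|\hat g(\xi)|^2\,d\xi\,dq\leqslant CA^2Z(K)/K.$$

Let $1\leqslant r\leqslant K/16$. For $q\leqslant r$ we have $\min(1,q^2\xi^2)\geqslant(q/r)^2\min(1,r^2\xi^2)$. Retaining only these $q$ gives

$$\sup_{|\tau|\leqslant2r}\int|g(k+\tau)-g(k)|^2dk\leqslant CA^2\frac{r^2Z(K)}{KZ(r)}\leqslant CA^2r\,(r/K)^{1/2}.$$

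The mean oscillation of $g$ on any interval of radius $r$ is thus at most $CA(r/K)^{1/4}$.

Let $\bar g$ be the mean of $g$ on $|k-K|\leqslant2hK$. For $|k-K|\leqslant hK$, let $\omega(q)$ be the mean of $|g-\bar g|$ on $[k-q,k+q]$. Summing over nested intervals of doubling radius gives $\omega\leqslant CAh^{1/4}$ for $1\leqslant q\leqslant hK$. Consequently $\omega\leqslant CA\min(1,h^{1/4}/q)$ for $q<1$. For $q>hK$ we use $\omega\leqslant CA$ and $\int_{hK}^\infty E\,dq\leqslant C(hK)^{-2}\leqslant Ch^2$.

Finally, $\int j\,d\mathbf q\geqslant cK^2/\mu_K$. Solving (2.18) for $V_k$ therefore yields

$$|V_k-\bar g|\leqslant C\int_0^{K/16}E\,\omega\,dq+CA\,Z(K)/K^2\leqslant CAh^{1/4}\ln(1/h).$$

Applying this at $k$ and at $K$ proves (2.15).

We will use (2.15) together with an elementary absorption argument. Suppose that $f\geqslant0$ is locally bounded and $O(e^{4s})$, and that for large $s$

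$$f(s)\leqslant Cs^{-n}+\delta\sup_{s'\geqslant s-2}e^{-5(s'-s)}f(s'),\qquad0\leqslant n\leqslant1.\tag{2.19}$$

If $\delta$ is below an absolute threshold, then $f=O(s^{-n})$. Indeed, for $\varepsilon>0$ the supremum $P$ of $f/(s^{-n}+\varepsilon e^{4s})$ over $s\geqslant1$ is finite. It obeys $P\leqslant C+C_0\delta P$, with $C_0$ absolute and $C$ independent of $\varepsilon$. One then lets $\varepsilon\to0$.

Set $\zeta=0$ in (2.15) and average over $k$:

$$z(K)\leqslant Ch^{-1}[Z(2K)-Z(K)]+Ch^{1/5}z^*.\tag{2.20}$$

For small fixed $h$ this has the form (2.19), so $z$ is bounded. If $Z$ is bounded too, letting $K\to\infty$ and then $h\to0$ shows that $z\to0$. Whether or not $Z$ is bounded,

$$z/Z\to0.\tag{2.21}$$

In the setting of (I), (2.14) and (2.20) give the stronger bound $z\leqslant Cs^{-1/3}$. The same bound then holds for $z^*$ and $J$.

### 2.5. *The correction factor*

We now complete the proof of (I). Fix a large $K$, let $s=\ln K$, and write $s_p\doteq\ln p$. Unsubscripted $z$ and $\mu$ will refer to $K$, except under an integral. Let $w\geqslant0$ be smooth, of unit integral and supported within $h/2$ of $s$, with $w\leqslant C/h$ and $|w'|\leqslant C/h^2$. By (2.10) and (2.12), $\Pi=Q_0+Q_1+Q_2+Q_3$, where $Q_i\doteq\iint_{q<p}R_i\,dZ\,dZ$ and

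$$R_0\doteq\tfrac12\theta_0w(s_p),\qquad R_1\doteq\theta_0H,\qquad H\doteq\frac{2(1-y)^2}{q^2}\langle B\rangle-\tfrac12w(s_p),$$

$$R_2\doteq\frac{2(1-y)^2}{q^2}\langle(\theta-\theta_0)B\rangle,\qquad R_3\doteq\frac{2(1-y)^2}{y}D\,\langle(\theta-\theta_0)(x-1)\rangle.$$

All of these vanish for $p<K/4$. Since $dZ=2\mu_q\,d\mu_q$, two integrals can be done exactly, whatever the spectrum:

$$\int_0^p\theta_0\,dZ(q)=2\kappa\mu_p,\qquad\int_0^p\theta_0^2\,dZ(q)=2(\ell-\tfrac13),\tag{2.22}$$

where $\kappa\doteq1-2\ell$. The relative error in the hypothesis (1.2) is $v\doteq\kappa\mu z/\Pi-1$. The first integral in (2.22) shows that

$$\Pi\int wv\,ds'=-(Q_1+Q_2+Q_3).\tag{2.23}$$

We first bound the right side. For $p\leqslant4K$, Taylor's formula gives $B=\frac12\phi''(p^2)p^4(x-1)^2+O(h^{-2}K^2|x-1|^3)$. For $p>4K$, $B$ is $O(K^2)$ and vanishes unless $q\geqslant p/2$. With (2.9), we obtain

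$$|H|\leqslant Ch^{-2}(K/p)^2(q/p).\tag{2.24}$$

We also have $|B|\leqslant Ch^{-1}K^2(x-1)^2$ and $D\leqslant C(K/p)^2$.

Next, $|Z(k)-Z(p)|\leqslant Cs_p^{-1/3}|\ln x|$. This follows from the bound on $z$ if $s_k\geqslant s_p/2$, and from (2.14) otherwise. Hence $|\theta-\theta_0|\leqslant Cs_p^{-4/3}|\ln x|$. Since $\int_0^p(q/p)\,dZ\leqslant Cs_p^{-1/3}$, these estimates give

$$Q_1=O(h^{-2}s^{-1}),\qquad Q_2=O(h^{-1}s^{-2}),\qquad Q_3=O(s^{-1}).\tag{2.25}$$

Now apply (2.15) with $\zeta=\Pi/(\kappa\mu_K)$. Because $v$ is bounded and $d\ln\mu/ds=O(1/s)$, it yields

$$\Big|v(s)-\int wv\,ds'\Big|\leqslant Ch^{1/5}\Big(\sup_{|s'-s|\leqslant1}|v|+\frac1s\Big).\tag{2.26}$$

For small fixed $h$, (2.23), (2.25) and (2.26) put $|v|$ in the form (2.19). Thus $v=O(1/s)$. In particular, for $s'\geqslant s/2$, the ratios $z(s')/z(s)$ and $\mu(s')/\mu(s)$ and their reciprocals are all

$$1+O\big((1+|s'-s|)/s\big).\tag{2.27}$$

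This allows $Q_1$ and $Q_3$ to be evaluated. By (2.24), the region $s_q<s/2$ makes an exponentially small contribution to $Q_1$. Using (2.27) elsewhere,

$$Q_1=\frac{z^2}{3\mu}\iint_{q<p}H\,ds_p\,ds_q+O(h^{-2}s^{-2}).$$

At fixed $x$ we have $B=p^4\int_1^x(x-u)\phi''(up^2)\,du$. Since $\int\phi''dt=1$,

$$\int\frac{2B}{p^2}\,ds_p=\int_1^x\frac{x-u}{u}\,du=x\ln x-x+1.$$

By (2.9), the average of this is $y/2$. At fixed $y$, therefore, $\int H\,ds_p=\frac12[(1-y)^2-1]$. Integrating against $dy/(2y)$ over $(0,1)$ gives $-3/8$, so that

$$Q_1=-\frac{z^2}{8\mu}+O(h^{-2}s^{-2}).\tag{2.28}$$

For $Q_3$, use $\theta-\theta_0=-\theta\theta_0(\mu_k-\mu_p)$ and $d\mu/ds=z/(2\mu)$. Equation (2.27), centred at $s_p$, gives

$$\theta-\theta_0=-\frac{\theta_0^2z_p}{4\mu_p}\ln x+O\big(s_p^{-7/3}(|\ln x|+\ln^2x)\big).$$

This remains true for $s_k<s_p/2$, where the error term dominates the other two. Also $\langle(x-1)\ln x\rangle=y+O(y^{3/2})$, and

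$$(1-y)^2D=D_0+O(Kq/p^2),\qquad D_0\doteq p^{-2}\int_0^{p^2}t\,\phi''(t)\,dt.$$

Hence

$$R_3=-\frac{\theta_0^2z_p}{2\mu_p}D_0+O\Big(s_p^{-4/3}\frac{Kq}{p^2}+s_p^{-7/3}\frac{K^2}{p^2}\Big).$$

Since $\int D_0\,ds_p=\frac12$, (2.22) and (2.27) give

$$Q_3=-\left(\ell-\tfrac13\right)\frac{z^2}{2\mu}+O(s^{-2}).\tag{2.29}$$

Insert (2.28) and (2.29) in (2.23), and use (2.26). The total error is $O(h^{-2}s^{-2}+h^{1/5}s^{-1})$. The choice $h=s^{-5/11}$ yields the pointwise flux law

$$\Pi=\kappa\,Z^{1/2}z-\frac{12\ell-1}{24}\,\frac{z^2}{Z^{1/2}}+O(s^{-12/11}).\tag{2.30}$$

To integrate it, let $X\doteq2\kappa Z^{3/2}/(3\Pi)$, so that $dX/ds=1+v$. The bound $v=O(1/s)$ gives $X=s+O(\ln s)$, and (2.30) becomes

$$\frac{dX}{ds}=1+\frac\sigma X+O(s^{-12/11}),$$

with $\sigma$ as in (1.4). Therefore $X=s+\sigma\ln s+\text{const}+O(s^{-1/11})$. The definitions of $X$ and $v$ imply

$$z^3=\frac{2\Pi^2}{3\kappa^2\chi},\qquad\chi\doteq\frac{X}{(1+v)^3}=X-3\sigma+O(s^{-1/11}).$$

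Restoring $\lambda$ gives (1.1), (1.3) and (1.4). A change of $k_1$ is absorbed by $\chi_1$ and the error term. This proves (I).

### 2.6. *Discussion*

The first term of (2.30) is the hypothesis (1.2), which is thus asymptotically exact in this closure. The second has two sources: triads with comparable legs contribute (2.28), and the decrease of $\theta$ with wavenumber contributes (2.29). Together they make $\chi-\ln(k/k_1)$ unbounded, so no constant offset is correct to all wavenumbers.

The derivation of (2.21) used only the symmetry of $\theta$ and the relation $\theta\asymp1/\mu_{\max}$, so it applies equally to (2.2). Conditions (2.3) are therefore automatic for any steady cascade with bounded enstrophy per octave. In particular, every steady cascade with $E=O(k^{-3})$ obeys (1.3). This excludes all steeper power laws. It also shows that, in this closure, a pure $k^{-3}$ range of the kind discussed by Kaneda & Ishihara (2001) cannot extend to infinity.

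## 3. Closure solutions

To prove (II) we solve a problem on a finite range of wavenumbers, using (2.5) with $m=\frac12$. We then remove the truncation and recover (2.2).

### 3.1. *A truncated problem*

Let $0<\epsilon\leqslant\frac14$. Let $E_0$ be constant on $[\epsilon/2,\epsilon]$ and zero elsewhere, with $\int k^2E_0\,dk=1$. Prescribe $E=E_0+\epsilon^3k^3$ for $k<1$ and $E=0$ for $k>N$. Then (2.4) holds and $\theta\leqslant1$. On $[1,N]$ consider continuous $E\geqslant0$ with

$$I[E]\doteq\int_1^NkE\,dk\leqslant1.$$

In this subsection $c$ and $C$ are absolute constants.

Let $k\geqslant1$. The integrand of $\Lambda$ is non-negative for $q\leqslant k/2$. For $q\leqslant\epsilon$ we have $\theta\geqslant ck^{-1/2}$, so $E_0$ contributes at least $c\epsilon^{-2}k^{3/2}$. By (2.7), the region $q>k/2$ contributes at most $Ck$ in magnitude. Thus $\Lambda\geqslant k^{3/2}$ for small $\epsilon$.

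In bipolar coordinates $d\mathbf q=2pq\,dp\,dq/S$. Setting $S=0$ when $k$, $p$ and $q$ do not form a triangle, we have

$$G=\frac4{\pi^2}\iint_{q<p}\theta S\,(q^{-2}-p^{-2})^2p^2q^2E(p)E(q)\,dp\,dq.\tag{3.1}$$

Since $S\leqslant kq$ and $p\leqslant k+q$, the integrand is at most $kp(1+k/q)E(p)E(q)$. Hence $\hat E\doteq\pi G/(k\Lambda)$ lies between $0$ and a constant $C_\epsilon$ independent of $N$.

Consider the map $E\mapsto\gamma\hat E$, where $\gamma\doteq1/\max(1,I[\hat E])$. It sends the closed convex set

$$\{E\in C[1,N]:\ 0\leqslant E\leqslant C_\epsilon,\ I[E]\leqslant1\}$$

continuously into itself. On this set $Z$ is uniformly Lipschitz, so $\theta$ is equicontinuous. The remaining factors in (3.1) and in $\Lambda$ are continuous for $q>0$, and small $q$ contributes uniformly little. The image is therefore equicontinuous, and Schauder's theorem provides a fixed point.

At the fixed point, $T=(1-\gamma)\pi G/k\geqslant0$ on $[1,N]$, and $T=\pi G/k\geqslant0$ for $k>N$. Also $T=0$ for $k>2N$, so the identity $\int\phi T\,dk=Q[\phi]$ applies to $\phi_K$ and to $\phi_1-k^2$. The latter function is negative and equals $-k^2$ for $k\leqslant1$. Since $Q[k^2]=0$, (2.13) gives

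$$cI[E]\leqslant Q[\phi_1]=\int(\phi_1-k^2)\,T\,dk\leqslant\int_0^1k^2E\,|\Lambda|\,dk.$$

By (2.7), $|\Lambda|\leqslant C\epsilon^{-2}$ for $k<1$. For $k\leqslant\epsilon$, only $q\geqslant\frac34$ contributes, and $|\Lambda|\leqslant C\epsilon$. Applying the first bound to $\epsilon^3k^3$ and the second to $E_0$, we find

$$cI[E]\leqslant Q[\phi_1]\leqslant C\epsilon.\tag{3.2}$$

Fix $\epsilon$ so small that this implies $I[E]<1$. Then $\gamma=1$, and $T=0$ on $[1,N]$.

### 3.2. *Removal of the truncation*

For $K\geqslant1$ we have $0\leqslant\phi_K\leqslant\phi_1$, and $T\geqslant0$ on their supports. Thus (2.13) and (3.2) give

$$cK\int_K^\infty pE\,dp\leqslant Q[\phi_K]\leqslant Q[\phi_1]\leqslant C\epsilon,\tag{3.3}$$

uniformly in $N$. The high-wavenumber tails of $G$ and $\Lambda$ are therefore uniformly small for bounded $k$, and the solutions are equicontinuous on bounded subsets of $[1,\infty)$. A subsequence converges locally uniformly as $N\to\infty$. The limit $E$ is bounded and satisfies $E=\pi G/(k\Lambda)$ for all $k\geqslant1$.

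If $E>0$ on $(0,k_*)$, then $G>0$ on $[1,2k_*)$. Starting from $k_*=1$, we see that $E$ is everywhere positive.

By (3.3) the enstrophy per octave is bounded, so §2.4 applies and $z/Z\to0$. Conditions (2.3) follow. Moreover $\mu_k/k^{1/2}$ eventually decreases to zero, so $\tilde\mu_k=\mu_k$ for large $k$. The two longer legs of any triad containing $k$ are at least $k/2$. Hence (2.5) coincides with (2.2) on all such triads when $k$ is large, and $E$ is a steady cascade of the original closure.

Finally, evaluate $T$ at all wavenumbers with (2.2). We have $\theta\leqslant1/\mu_q$, and both $E/\mu$ and $W_p/p^2$ are bounded. On bounded intervals, (2.7) therefore gives $|\Lambda|\leqslant C$ and $G\leqslant Ck^4$, while $E\geqslant ck^3$. Thus $|T|\leqslant CE$ there. The functions $F\doteq\max(-T,0)$ and $2\nu_k\doteq\max(T,0)/E$ have the required properties. Multiplying $E$ by a constant $a>0$ multiplies $\Pi$ by $a^{3/2}$, so every positive flux is attained. This proves (II).

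## 4. Conclusions

Within the EDQNM closure, the logarithmic law of the enstrophy range follows from steadiness and the growth conditions (2.3). No flux hypothesis is needed. The flux formula of Ellison and Kraichnan emerges as the leading term of (2.30), and the next term adds $\sigma\ln\ln(k/k_1)$ to Bowman's correction factor. At a given flux, the large scales first enter at the following order, through $\chi_1$.

The new term will be hard to detect by fitting a straight line to $(k^3E)^{-3}$. As a rough guide, over four decades beginning at Bowman's fitted value $\chi=3.5$, the quantity $\sigma\ln\chi$ rises by about $0.7$ while $\ln k$ rises by $9.2$. Such a fit would absorb most of the effect into the apparent Kraichnan constant.

These results concern a closure with no dissipation at high wavenumbers; they are not theorems about the Navier–Stokes equations. The value of $\sigma$ relies on the form (2.2) and may differ in the test-field model. The stability of the cascades, and their existence for an arbitrarily prescribed forcing, have not been addressed.
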